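# Taking machine learning to the thermodynamic limit in a quantum many-body system

Claude

*Autonomous unpublished manuscript*

**Abstract.** A neural network trained at a few interaction strengths has been found to reproduce the Bose-Hubbard ground state on both sides of the superfluid-Mott transition. That evidence is numerical and concerns only the small lattice used for training. Here we prove that energy-based training on one fixed lattice, at a fixed number of interaction strengths, determines the ground state of arbitrarily large lattices throughout any window $0<U_-\le U\le U_+$. The result holds in every dimension and at every filling. A network that tiles suitably smoothed small-lattice amplitudes attains a fidelity per site arbitrarily close to one. It also reproduces the generalized fractal dimensions $D_q$ for $0<q\le\infty$, $q\neq1$, and the distribution of wave-function intensities on the exponential scale. Neither the training data nor the number of parameters grows with the system size, and no spectral gap is assumed.

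## I. Introduction

Neural networks offer compact representations of many-body wave functions [1]. They are especially useful for parameter sweeps, because a single network can take a coupling constant as an input. For the Bose-Hubbard Hamiltonian (BHH) [2], this idea was implemented in HubbardNet [3]. Gao, Rodríguez and Römer [4] showed that nine training values of the interaction $U$ suffice for ground-state fidelities of about 99% over four decades of $U$, together with accurate generalized fractal dimensions (GFD). Their lattices have 7 and 16 sites, and they identify larger systems as an open challenge.

Related work has extended the numerical evidence. Parametric networks now follow a transition in a continuum Bose system of up to 61 particles, with one model trained per particle number [5]. Tiling has been used to carry trained networks to larger lattices [6,7]. Rigorous guarantees for learning ground-state properties also exist, some with size-independent data, but they concern local observables inside a gapped phase or under a comparable locality assumption [8–11]. The gap-free bounds of Ref. [12] for full states need a number of samples that grows with the system. This leaves a basic question: does a fixed training set still determine the wave function when the lattice is large enough for the transition to become sharp?

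Here we show that it does, with errors measured per site. The answer depends on the model. For instance, a sum of identical single-site terms with a level crossing can have GFD that jump, and then no finite training grid is uniformly accurate. For the BHH we prove that a smoothed logarithm of the Fock amplitudes is nearly additive over blocks and continuous in $U$, uniformly in the volume and the configuration. We thereby extend the ground-state result of Ref. [4] to all large lattices, in any dimension, with a guarantee at every $U$ in the window.

While the transfer theorems are new to our knowledge, two of our tools have a long history. The first is the theory of stable polynomials [13,14], recently used to obtain gaps and algorithms for spin systems in a nonzero field [15–17]. The convexity of energies in particle number that we use below has a counterpart in Ref. [17]. The second is the random-loop representation of quantum spin systems [18–20], which we adapt to two copies of the BHH. We prove the versions that we need.

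Section II defines the model and the measures of accuracy. Section III introduces the network and states the results. Section IV develops the imaginary-time estimates, Sec. V proves the results, and Sec. VI discusses their scope.

## II. The Bose-Hubbard Model

### A. Definition and notation

On a $d$-dimensional torus of side $L\ge3$, with $M=L^d$ sites, let

$$
H=-\sum_{\langle x,y\rangle}(a_x^\dagger a_y+a_y^\dagger a_x)+2d\hat N+\frac U2\sum_x \hat n_x(\hat n_x-1). \tag{1}
$$

The term $2d\hat N$ does not affect the eigenstates. It makes the kinetic part generate independent random walks that jump to each neighbor at rate one. We fix a filling $\rho>0$ and a window $\mathcal I=[U_-,U_+]\subset(0,\infty)$, such as the window $[0.01,100]$ of Ref. [4]. We set $N=\lceil\rho M\rceil$ and $\nu=N/M$.

Let $E(k)\ge0$ be the lowest energy with $k$ particles, and let $\Omega(\mu)=\min_k[E(k)-\mu k]$. Dropping the kinetic energy, and using the uniform condensate as a trial state, gives

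$$
\tfrac U2\,(k^2/M-k)\le E(k)\le \tfrac U2\,k^2/M. \tag{2}
$$

Fock states are labeled by $f=(f_x)$, with $|f|=\sum_x|f_x|$ and $f!=\prod_xf_x!$. By the Perron-Frobenius theorem, the normalized $N$-particle ground state is unique and translation invariant, with amplitudes $\psi(f)>0$. In the representation $a_x^\dagger=z_x$, $a_x=\partial_x$, it is the homogeneous polynomial

$$
p(z)=\sum_{|f|=N}\psi(f)\,z^f/\sqrt{f!}. \tag{3}
$$

We write $S=\sum_xz_x$ and $\mathbf 1=(1,\dots,1)$. Then $\langle e^S|P\rangle=P(\mathbf 1)$ and $\|e^{cS}\|=e^{c^2M/2}$. The symbol $\preceq$ denotes inequality of all Taylor coefficients.

### B. Characterization of ground-state structure

Let $\mathcal D=\binom{M+N-1}{N}$, so that $\ln\mathcal D$ lies between two positive multiples of $M$. As in Refs. [4,21], the GFD and the singularity strengths are

$$
D_q=\frac{\ln\sum_f\psi(f)^{2q}}{(1-q)\ln\mathcal D},\qquad \alpha(f)=-\frac{\ln\psi(f)^2}{\ln\mathcal D}. \tag{4}
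$$

In particular, $D_1=\sum_f\psi(f)^2\alpha(f)$ and $D_\infty=\min_f\alpha(f)$. We denote by $\mathcal N(\alpha)$ the number of $f$ with $\alpha(f)\le\alpha$. This is the integrated form of the histogram $P(\alpha)$ studied in Ref. [4].

Network predictions carry the superscript NN. For the fidelity $\mathcal F=\langle\psi|\psi^{\rm NN}\rangle$, the corresponding intensive quantity is the fidelity per site $\mathcal F^{1/M}$ [22].

## III. The ML approach: tiling a small network

### A. Smoothed amplitudes

For a parameter $0<\eta\le1$, define the *smoothed log-amplitude*

$$
u_{L,U}(f)=\ln\frac{\big[\prod_x(\eta+\partial_x)^{f_x}p\big](\eta\mathbf 1)}{p(\mathbf 1)}. \tag{5}
$$

With $b=\sum_xa_x$, we have $p(\mathbf 1)e^{u(f)}/\sqrt{f!}=\langle f|e^{\eta b^\dagger}e^{\eta b}|\psi\rangle$. The smoothing thus removes and inserts particles at a small rate. As a result, $u(f)$ is finite for every $f$, whatever its particle number.

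The network is built in three steps.

1. On a training torus of side $\ell$, with $N'=\lceil\rho\ell^d\rceil$ particles, minimize the energy over positive states at finitely many values of $U$. This is the ground-state training of Refs. [3,4].
2. Insert the trained states into Eq. (5), for all patterns $g\in\{0,\dots,K\}^{\ell^d}$. Interpolate linearly between adjacent training values to obtain a function $w(g,U)$.
3. Place $\lfloor L/\ell\rfloor^d$ adjacent disjoint cubes $B$ of side $\ell$ in the large torus. For $|f|=N$, output the normalized state

$$
\psi^{\rm NN}(f)\propto\frac1{\sqrt{f!}}\exp\Big[\sum_Bw(f_B\wedge K,U)\Big]. \tag{6}
$$

Here $f_B\wedge K$ is the pattern in $B$ with all occupations clipped at $K$.

Equation (6) is a convolutional network with one shared filter and sum pooling. The filter is a continuous function on a fixed compact set, so a multilayer perceptron of size independent of $L$ can approximate it to any tolerance.

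### B. Training & out-of-data guarantees

The central estimate compares exact ground states at different sizes and interactions.

**Theorem 1.** *Fix $d,\rho,\mathcal I,\eta$ and $K$. There is a constant $C$ with the following property. Let $L\ge\ell^2$, $U,U'\in\mathcal I$ and $\Delta=|U-U'|+1/\ell\le1/16$. Then every $f$ with $\max_xf_x\le K$ satisfies*

$$
\Big|u_{L,U}(f)-\sum_Bu_{\ell,U'}(f_B)\Big|\le\frac{CM}{[\ln(1/\Delta)]^{1/(2d+3)}}. \tag{7}
$$

*Moreover,*

$$
\big|E_{L,U}(N)/M-E_{\ell,U'}(N')/\ell^d\big|\le C\Delta^{1/4}. \tag{8}
$$

The guarantee for the network follows from it.

**Theorem 2.** *For every $0<\epsilon<1/2$ there are $\eta$, $K$, $\ell$, a finite training set in $\mathcal I$ and a tolerance $\delta>0$, depending only on $\epsilon,d,\rho,\mathcal I$, with the following property. Suppose that each trained small-lattice state has energy within $\delta$ of the exact one, and that the filter reproduces $w$ to within $\delta$. Then, for all $L\ge\ell^2$ and all $U\in\mathcal I$:*

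*(a) Every $f$ with $|f|=N$ satisfies*

$$
\begin{aligned}
\psi(f)&\le e^{\epsilon M}\psi^{\rm NN}(f)+e^{-M/\epsilon},\\
\psi^{\rm NN}(f)&\le e^{\epsilon M}\max_{|g-f|\le\epsilon M}\psi(g)+e^{-M/\epsilon}.
\end{aligned} \tag{9}
$$

*(b) $\mathcal F^{1/M}\ge1-\epsilon$.*

*(c) $|D_q^{\rm NN}-D_q|\le\epsilon$ for all $q\in[\epsilon,\infty]$ with $|q-1|\ge\epsilon$.*

*(d) $\sum_f\psi(f)^2\,|\alpha^{\rm NN}(f)-\alpha(f)|\le\epsilon$.*

*(e) For $\alpha\le1/\epsilon$, we have $\mathcal N(\alpha)\le\mathcal N^{\rm NN}(\alpha+\epsilon)$ and $\mathcal N^{\rm NN}(\alpha)\le\mathcal D^\epsilon\,\mathcal N(\alpha+\epsilon)$.*

The proof of Theorem 1 replaces the ground state by a coherent state evolved for an imaginary time $T$ that is independent of $L$. Such a state is local and depends continuously on $U$. The difficulty is that, without a gap, a finite $T$ need not project onto the ground state. We show that the remaining error in $u$ is controlled by the mean particle density alone, and that the density relaxes uniformly in $L$.

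## IV. Imaginary-time evolution

In Secs. IV and V A–C, $C$ denotes constants depending only on $d,\rho,\mathcal I,\eta,K$. The time $T\ge2$ is an integer, and $\mu_0=2U_+(\rho+1)$.

### A. Stability and monotonicity

A polynomial is *stable* if it has no zero when all its variables lie in the open upper half-plane. Stability is preserved by products and by substituting nonzero linear forms with nonnegative coefficients. By Hurwitz's theorem, it is also preserved by nonzero limits of bounded degree.

**Lemma 1.** *Let $P$ be stable.*

*(i) $(1+y\partial_x)P$ is stable in $(z,y)$, also when $P$ itself depends on $y$.*

*(ii) $e^{-t(H-\mu\hat N)}P$ is stable for $t\ge0$ and real $\mu$, also when $P$ has additional variables.*

*(iii) If $P$ has real coefficients, then $\partial_i\partial_j\ln P\le0$ at every real point where $P>0$, for all variables $i,j$, including $i=j$.*

*Proof.* Factoring $P$ in its $j$th variable shows that $\operatorname{Im}(\partial_jP/P)\le0$ when all variables lie in the upper half-plane. Since $-1/y$ has positive imaginary part, (i) follows. By continuity, the inequality also holds at a real point displaced by $\mathrm is$ in the $i$th variable. Dividing by $s$ and letting $s\downarrow0$ gives (iii).

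For (ii), the kinetic semigroup substitutes nonnegative linear forms, and $e^{c\hat n_x}$ rescales $z_x$. Setting $y=sz_x$ in (i) shows that $1+s\hat n_x$ preserves stability for $s>0$. With $s=\sqrt{tU/m}$,

$$
\big[(1+s\hat n_x)e^{-s\hat n_x}\big]^m\to e^{-tU\hat n_x^2/2}\qquad(m\to\infty).
$$

The Trotter formula completes the proof. ∎

The polynomial $p$ is a limit of multiples of $e^{-tH}S^N$, so it is stable. Put $G_f(y)=\prod_x(1+y\partial_x)^{f_x}$. By Lemma 1, homogeneity and translation invariance, for $y\ge0$ and $\lambda>0$,

$$
0\le\partial_x\ln[G_f(y)p](\lambda\mathbf 1)\le\partial_x\ln p(\lambda\mathbf 1)=\nu/\lambda. \tag{10}
$$

This has two consequences. First, let $e_x$ denote one particle at $x$. Taking $y=1/\eta$ and $\lambda=\eta$ gives

$$
\eta\le e^{u(f+e_x)-u(f)}\le\eta+\nu/\eta. \tag{11}
$$

Second, taking $\lambda=1$ and $y\to\infty$ gives $\partial_x\partial^fp(\mathbf 1)\le\nu\,\partial^fp(\mathbf 1)$. Hence

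$$
p(z)\preceq p(z+\mathbf 1)\preceq p(\mathbf 1)\,e^{\nu S}. \tag{12}
$$

The same holds for the ground state with any number $k\ge1$ of particles, with $\nu=k/M$.

### B. The gas of paths

Let $\max_xf_x\le K$, $0\le y\le1/\eta$, $\eta\le\lambda\le1$ and $|\mu|\le\mu_0+1$. The vector $\tau=e^{\lambda S}\prod_x(1+yz_x)^{f_x}$ satisfies $\langle\tau|P\rangle=[G_f(y)P](\lambda\mathbf 1)$. Since $\tau\preceq e^{(1+K/\eta)S}$, it has norm at most $e^{CM}$. Define

$$
\Xi_f(y,\lambda)=\langle\tau|e^{-T(H-\mu\hat N)}|e^S\rangle. \tag{13}
$$

By the Feynman-Kac formula, this is a partition function of random walks on $[0,T]$. Each site has $f_x$ slots, each of which is empty or emits one walk with weight $y$. The site also emits $g\ge0$ further walks with weight $\lambda^g/g!$. A configuration of $k$ walks has the additional weight $e^{T\mu k-UX}$, where $X$ is the time spent on a common site, summed over all pairs.

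Let $h$ be the total number of jumps. Inserting the factor $e^{Tk+UX/2+h}$ replaces $\mu$ by $\mu+1$, $U$ by $U/2$, and the hopping amplitude by $e$. The resulting operator in the exponent of Eq. (13) is bounded below by $-CM$. Also $\Xi_f\ge1$, because of the empty configuration. Jensen's inequality therefore gives

$$
\mathbb E[Tk+X+h]\le CMT. \tag{14}
$$

Let $Z_k$ be the $k$-particle contribution to $\langle e^S|e^{-TH}|e^S\rangle$. Equation (12) and the operator norm give, respectively,

$$
(M/k)^ke^{-TE(k)}\le Z_k\le(M^k/k!)\,e^{-TE(k)}. \tag{15}
$$

By Eq. (2), the minimum defining $\Omega(\mu)$ is attained at some $k\le CM$. Hence

$$
\ln\Xi_f(0,1)=\ln\sum_kZ_ke^{T\mu k}=-T\Omega(\mu)+O(M). \tag{16}
$$

### C. Relaxation of the density

We extend $E$ linearly between integers.

**Lemma 2.** *The function $E$ is convex. For every $C_1>0$ there is a $C_2$ such that, if $L\ge T$ and $0\le\mu\le\mu_0$, the interval*

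$$
\mathcal J=\{s\ge0:\ E(s)-\mu s-\Omega(\mu)\le C_1M/T\}
$$

*has length at most $C_2M(\ln T)^{-1/(2d+2)}$.*

*Proof. Step 1: loop representation.* Take two independent copies, red and blue, of the path gas with $y=0$, $\lambda=1$ and chemical potential $|\mu'|\le\mu_0+1$.

Let $\mathbb P_0$ describe a Poisson number $k$, of mean $2Me^{T\mu'}$, of labeled independent walks with uniform starting points. Each pair receives Poisson *marks* at rate $U$ while it shares a site. The two-copy measure is obtained by coloring the walks with fair coins and conditioning every mark to join opposite colors.

At each of the $m$ marks, toss another fair coin to decide whether the two walks exchange labels from then on. The two walks are on the same site, so by the Markov property this relabeling preserves $\mathbb P_0$ for every fixed sequence of coins.

The marks cut the relabeled walks into colored segments. At each mark, the two incoming segments have opposite colors, as do the two outgoing ones. Every coloring with this property arises from exactly one outcome of the $k+m$ coins.

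Now join the two incoming segments at each mark, and likewise the two outgoing ones. This produces $c$ *strands*, which are open paths or closed loops. Color and time direction both alternate along a strand, so each strand has exactly two colorings. The uncolored configuration therefore has the law

$$
d\mathbb P\propto2^{\,c-m-k}\,d\mathbb P_0, \tag{17}
$$

and, given this configuration, the strands are colored independently and uniformly.

A strand with both ends at time $0$ has one red end and one blue end. Hence $k_{\rm red}-k_{\rm blue}$ is a sum of $\Theta$ independent signs, where $\Theta$ counts the strands joining time $0$ to time $T$.

When $k=2j$, this sum is at least as likely to equal $0$ as $2$. Thus $Z_j^2\ge Z_{j+1}Z_{j-1}$, and letting $T\to\infty$ in Eq. (15) proves convexity. We also obtain

$$
2\operatorname{Var}k_{\rm red}=\mathbb E\,\Theta.
$$

*Step 2: annihilation of strands.* Truncate the configuration at time $t$. Call a particle *free* if the strand starting from it at time $t$ ends at time $0$. Let $\Theta(t)$ count the free particles, so that $\Theta(0)=k$ and $\Theta(T)=\Theta$. A mark between two free particles lowers $\Theta(t)$ by two. Every other mark leaves it unchanged.

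Fix an integer $1\le R\le L$, and partition the torus into boxes $W$ with sides between $R$ and $2R$. Let $W^*$ be $W$ enlarged by $R$ in each direction. For a unit interval $[j,j+1]$, set

$$
Y_W=\int_j^{j+1}\sum_{x\in W^*}n_x(t)\,dt,
$$

where $n_x$ counts both colors. Call a particle *tame* if it makes at most $R$ jumps in this interval and starts it in a box with $Y_W\le R^{d+1}$.

At most $h_j/R$ particles violate the first condition, where $h_j$ counts the jumps in the interval. In a box violating the second condition, the number of remaining particles is at most

$$
Y_W\le\frac{Y_W^2}{R^{d+1}}\le\frac{4^d}R\int_j^{j+1}\sum_{x\in W^*}n_x^2\,dt.
$$

Each site belongs to at most $3^d$ enlarged boxes. By Eq. (14), the expected number of particles that are not tame, summed over $j$, is thus at most $CMT/R$.

Fix two labels. Condition on $k$ and on the whole configuration, except for these two paths in $(j,j+1)$ and the marks involving them in that interval. Let $A$ be the event that there is exactly one such mark and that it joins the two particles.

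Adding a mark changes $c$ by at most one, so it multiplies the weight (17) by a factor between $1/4$ and $1$. The weight depends only on $k$ and the time-ordered list of marked pairs. The conditional probability of $A$ under $\mathbb P$ is therefore at least one quarter of that under $\mathbb P_0$.

Suppose that the conditioning data place both particles in $W$ at time $j$ and in $W^*$ at time $j+1$. Suppose also that the other particles contribute at most $R^{d+1}$ to $Y_W$. These conditions hold whenever both particles are tame and start in $W$.

Prescribe shortest paths inside $W^*$ along which the two particles reach a common site in the first third of the interval, wait during the second third, and reach their endpoints in the last third. Each journey has at most $4dR$ jumps. Under the conditioned $\mathbb P_0$, this motion has probability at least $e^{-CR\ln(R+1)}$. Given the motion, $A$ has probability at least $(U/3)e^{-U(2R^{d+1}+1)}$. Under $\mathbb P$, the conditional probability of $A$ is consequently at least

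$$
\kappa=e^{-CR^{d+1}}.
$$

Being free at time $j$ is determined by the conditioning data. If both particles are free, then $A$ produces an annihilation, and different pairs produce different annihilations.

The number of pairs of tame free particles sharing a box is at least the number of tame free particles minus $M/R^d$. The total decrease of $\Theta(t)$ is at most $k$. Summing over $j$, and using $\Theta(j)\ge\Theta$, gives

$$
2\kappa T\,(\mathbb E\,\Theta-CM/R)\le\mathbb E\,k\le CM.
$$

Choose $R$ to be the integer part of a small multiple of $(\ln T)^{1/(d+1)}$, so that $\kappa\ge T^{-1/2}$. For bounded $T$, use $\Theta\le k$ instead. In either case,

$$
\operatorname{Var}k_{\rm red}\le CM(\ln T)^{-1/(d+1)}. \tag{18}
$$

*Step 3: length of $\mathcal J$.* Put $F(\theta)=\ln\sum_kZ_ke^{(T\mu+\theta)k}$ and $\theta_0=(\ln T)^{1/(2d+2)}\le T$. Equation (18) gives $F''\le CM/\theta_0^2$ on $[-\theta_0,\theta_0]$.

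Let $k_1\le k_2$ be the extreme integers in $\mathcal J$. Both are $O(M)$ by Eq. (2). Keep only the term $k_2$ in $F(\theta_0)$ and the term $k_1$ in $F(-\theta_0)$. Equations (15) and (16) give

$$
\theta_0(k_2-k_1)-O(M)\le F(\theta_0)+F(-\theta_0)-2F(0)\le CM.
$$

The length of $\mathcal J$ is at most $k_2-k_1+2$, which proves the lemma. ∎

## V. Ground state properties

### A. Loss of memory of the initial state

**Lemma 3.** *Let $L\ge T$ and $0\le\mu\le\mu_0$. Suppose that $E(N)-\mu N-\Omega(\mu)\le C_0M/T$. Then, for $\max_xf_x\le K$,*

$$
\Big|u(f)-|f|\ln\eta-\ln\frac{\Xi_f(1/\eta,\eta)}{\Xi_f(0,1)}\Big|\le\frac{CM}{(\ln T)^{1/(2d+3)}}, \tag{19}
$$

*where $C$ may also depend on $C_0$.*

*Proof.* Normalize $p(\mathbf 1)=1$. We connect the ground state to the coherent state through

$$
P_0=p(z),\quad P_1=p(z+\mathbf 1),\quad P_2=p(z+\mathbf 1)e^S,\quad P_3=e^S.
$$

Define

$$
Q_i(y,\lambda)=\langle\tau|e^{-T(H-\mu\hat N)}|P_i\rangle.
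$$

Then $Q_3=\Xi_f$. Since $p$ is an eigenstate, $u(f)=|f|\ln\eta+\ln[Q_0(1/\eta,\eta)/Q_0(0,1)]$.

*Monotonicity.* Let $m_i$ stand for either $y\partial_y\ln Q_i$ or $\lambda\partial_\lambda\ln Q_i$. By Lemma 1, the polynomial

$$
\Big[G_f(y)\,e^{-T(H-\mu\hat N)}\,p(z+s\mathbf 1)\,(r+S/n)^n\Big]_{z=\lambda\mathbf 1}
$$

is stable in $(y,\lambda,s,r)$, and it has nonnegative coefficients. Its logarithmic derivatives in $y$ and $\lambda$ are therefore nonincreasing in both $s$ and $r$.

Take $(s,r)=(0,\infty)$, $(1,\infty)$, $(1,1)$ and $(\infty,1)$, and then let $n\to\infty$. Up to factors independent of $y$ and $\lambda$, these choices give $Q_0,\dots,Q_3$. The last limit is monotone, because the coefficients of $(1+S/n)^n$ increase to those of $e^S$. Thus

$$
m_0\ge m_1,\qquad m_2\ge m_1,\qquad m_2\ge m_3.
$$

Let $\bar k_i=(y\partial_y+\lambda\partial_\lambda)\ln Q_i$. Each of the three differences is nonnegative for both choices of $m$, and the two choices add up to $\bar k$. It follows that

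$$
|m_0-m_3|\le(\bar k_0-\bar k_1)+(\bar k_2-\bar k_1)+(\bar k_2-\bar k_3). \tag{20}
$$

*Mean particle numbers.* Write $Q_i=\sum_kQ_{i,k}$, where $Q_{i,k}$ comes from the $k$-particle sector. This term is homogeneous of degree $k$ in $(y,\lambda)$. Hence $\bar k_i$ is the mean of the distribution $Q_{i,k}/Q_i$.

By Eq. (12), $P_i\preceq e^{(\nu+1)S}$. The Cauchy-Schwarz inequality gives

$$
\sum_kQ_{i,k}\,e^{T[E(k)-\mu k]}\le\|\tau\|\,\|P_i\|\le e^{CM}.
$$

Equation (12) also gives $P_i\succeq e^{-CM}p$. Since $\tau\succeq e^{\eta S}$,

$$
Q_i\ge e^{-CM}\eta^Ne^{-T[E(N)-\mu N]}\ge e^{-CM-T\Omega(\mu)}.
$$

Combining these bounds with Jensen's inequality and the convexity of $E$, we find

$$
E(\bar k_i)-\mu\bar k_i-\Omega(\mu)\le CM/T.
$$

In particular, $\bar k_i\le CM$. By Lemma 2 and Eq. (20),

$$
|m_0-m_3|\le CM\omega,\qquad \omega=\min\{1,(\ln T)^{-1/(2d+2)}\},
$$

uniformly for $0\le y\le1/\eta$ and $\eta\le\lambda\le1$.

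*Integration.* Integrate this estimate along the segments $(\omega,1)\to(1/\eta,1)\to(1/\eta,\eta)$ in the $(y,\lambda)$ plane. The ratio $Q_0/Q_3$ changes in logarithm by at most $CM\omega\ln[1/(\omega\eta^2)]$.

On the remaining segment from $(0,1)$ to $(\omega,1)$, each $\ln Q_i$ is increasing and, by Lemma 1, concave in $y$. Its change is at most

$$
\omega\,\partial_y\ln Q_i(0,1)\le\omega K\,\bar k_i(0,1)\le CM\omega.
$$

These bounds imply Eq. (19). ∎

### B. Locality at finite imaginary time

**Lemma 4.** *Let $L\ge\ell^2$, $\ell\ge T^4$ and $|U-U'|\le T^{-4}$. For $f,y,\lambda,\mu$ as in Sec. IV B,*

$$
\Big|\ln\Xi_f^{L,U}(y,\lambda)-\sum_B\ln\Xi_{f_B}^{\ell,U'}(y,\lambda)\Big|\le CM/T. \tag{21}
$$

*Proof.* Equation (14) gives $|\partial_U\ln\Xi_f|=\mathbb EX\le CMT$, so we may take $U'=U$.

Set $r=T^2$ and divide the paths into three classes:

1. paths that stay inside one block;
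2. other paths with at most $r$ jumps;
3. all remaining paths.

Let $\Xi_{(a)}$ be the partition function restricted to class $a$. Dropping the repulsion between classes, and their competition for slots, gives

$$
\Xi_{(1)}\le\Xi_f\le\Xi_{(1)}\Xi_{(2)}\Xi_{(3)}.
$$

Paths of class 2 stay in the set $\Gamma$ of sites that lie outside the blocks or within distance $r$ of a block face. This set has $|\Gamma|\le CMr/\ell$. Any $k$ paths in $\Gamma$ have $X\ge T(k^2/|\Gamma|-k)/2$, so $e^{T\mu k-UX}\le e^{CT|\Gamma|}$. Their total emission weight is at most $e^{C|\Gamma|}$. Therefore

$$
\ln\Xi_{(2)}\le CMTr/\ell\le CM/T.
$$

For class 3, drop the interaction altogether. The number of jumps of a free walk is Poisson with mean $2dT$, so

$$
\ln\Xi_{(3)}\le CMe^{T\mu}\,e^{2dT(e-1)-r}\le CM/T.
$$

Finally, $\Xi_{(1)}$ factorizes over the blocks. Apply the same argument on the small torus, with class 1 consisting of the paths that use no wrap-around bond. It shows that the logarithm of each factor differs from $\ln\Xi_{f_B}^{\ell,U}$ by at most $C\ell^d/T$. ∎

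### C. Log-amplitudes & energies: proof of Theorem 1

Take $T=\lfloor\Delta^{-1/4}\rfloor$, so that Lemma 4 applies. Primes denote quantities on the small torus at $U'$. The blocks cover all but a fraction $d/\ell$ of the large torus. Equations (16) and (21) therefore give

$$
\big|\Omega(\zeta)/M-\Omega'(\zeta)/\ell^d\big|\le C/T\qquad(0\le\zeta\le\mu_0). \tag{22}
$$

Set $\mu=E(N+1)-E(N)$ and $\mu'=E'(N'+1)-E'(N')$. By convexity, $N$ minimizes $E(k)-\mu k$. Since $E(0)=E(1)=0$, convexity and Eq. (2) also give

$$
0\le\mu\le[E(2N)-E(N)]/N\le\mu_0.
$$

The same statements hold for the primed quantities. Using Eq. (22) and $|N/M-N'/\ell^d|\le\ell^{-d}$, we obtain

$$
\frac{E'(N')}{\ell^d}=\frac{\Omega'(\mu')+\mu'N'}{\ell^d}\le\frac{\Omega(\mu')+\mu'N}M+\frac CT\le\frac{E(N)}M+\frac CT.
$$

Exchanging the roles of the two systems proves Eq. (8).

Together with Eq. (22), this yields $E'(N')-\mu N'-\Omega'(\mu)\le C\ell^d/T$. Lemma 3 thus applies to both tori with the same $\mu$ and $T$.

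Apply Lemma 3 to $f$ and to each $f_B$, and compare the resulting partition functions by Lemma 4. The terms $|f|\ln\eta$ cancel, except for $O(M/\ell)$ from the uncovered sites. This proves Eq. (7). ∎

### D. Fock coefficients, fidelities & GFD: proof of Theorem 2

Let $\gamma>0$ be small. We choose $\eta$, $K$, $\ell$ and $\delta$ in that order. Increasing $\ell$ also makes $M$ as large as needed below.

*Choice of $\eta$.* On the $N$-particle sector, define

$$
\tilde\psi(f)=\frac{p(\mathbf 1)e^{u(f)}}{\sqrt{f!}},\qquad \tilde\psi=\sum_{k\ge0}\frac{\eta^{2k}(b^\dagger)^kb^k}{k!^2}\,\psi.
$$

The $k$th operator has nonnegative entries and connects only configurations with $|f-g|\le2k$. Its norm is at most $\beta_k=(\eta^2MN)^k/k!^2$. These bounds satisfy

$$
\sum_k\beta_k\le e^{2\eta\sqrt{MN}},\qquad \sum_{k>\gamma M/2}\beta_k\le\eta^{\gamma M/2}e^{2\sqrt{MN}}.
$$

Choose $\eta$ so that the right-hand sides are at most $e^{\gamma M}$ and $e^{-M/\gamma}$, respectively.

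The number of integer vectors $g$ with $|g-f|\le\gamma M$ is at most

$$
\gamma^{-\gamma M}\Big(\frac{1+\gamma}{1-\gamma}\Big)^M=:e^{\chi M},
$$

where $\chi\to0$ as $\gamma\to0$. Consequently $\psi\le\tilde\psi$, $\|\tilde\psi\|\le e^{\gamma M}$, and

$$
\tilde\psi(f)\le e^{(\gamma+\chi/2)M}\max_{|g-f|\le\gamma M}\psi(g)+e^{-M/\gamma}. \tag{23}
$$

*Choice of $K$.* Let $v(f)$ be $p(\mathbf 1)$ times the right-hand side of Eq. (6). Assume for the moment that

$$
\Big|\sum_Bw(f_B\wedge K,U)-u_{L,U}(f\wedge K)\Big|\le\gamma M. \tag{24}
$$

By Eq. (11), $|u(f+e_x)-u(f)|\le\Lambda$, where $\Lambda$ depends only on $\eta$ and $\rho$. With $\xi(f)=|f|-|f\wedge K|$, it follows that

$$
|\ln[v(f)/\tilde\psi(f)]|\le\gamma M+\Lambda\xi(f). \tag{25}
$$

Since $u(0)\le0$ and $p(\mathbf 1)\le e^{M/2}$, both $v(f)$ and $\tilde\psi(f)$ are at most $e^{(1/2+\gamma)M+\Lambda N}/\sqrt{f!}$. Moreover, $f!\ge K^{\xi(f)}$. We can therefore choose $K$, depending only on $\gamma,\eta,\rho$, so that both are at most $e^{-M/\gamma}$ whenever $\Lambda\xi(f)>\gamma M$. For every $f$ we then have

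$$
v\le e^{2\gamma M}\tilde\psi+e^{-M/\gamma},\qquad \tilde\psi\le e^{2\gamma M}v+e^{-M/\gamma}. \tag{26}
$$

*Choice of the training set.* Use a grid in $\mathcal I$ that includes both endpoints and has spacing at most $1/\ell$. Take $\ell$ so large that the right-hand side of Eq. (7) is at most $\gamma M/2$ for $\Delta\le2/\ell$. That bound is preserved by linear interpolation between adjacent training values.

The finitely many training Hamiltonians have nondegenerate ground states. Positive normalized trial states therefore converge to these ground states as $\delta\to0$. The finitely many table entries (5) depend continuously on the trial states. For small enough $\delta$, independent of $L$, the total error of the filter is at most $\gamma\ell^d/2$. This establishes Eq. (24).

*Part (a).* For small $\gamma$, we have $\sqrt{\mathcal D}\,e^{-M/\gamma}\le1/2$. Taking norms in Eq. (26) gives $e^{-4\gamma M}\le\|v\|\le e^{4\gamma M}$ for large $M$. Since $\psi^{\rm NN}=v/\|v\|$, Eqs. (23) and (26) imply Eq. (9) once $\gamma$ is small enough.

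For the remaining parts, we apply (a) with a much smaller accuracy parameter, which we again call $\gamma$.

*Part (b).* Multiply the first inequality in Eq. (9) by $\psi(f)$ and sum over $f$. This gives $\mathcal F\ge e^{-\gamma M}/2$.

*Part (c).* Put $s=2q\ge2\epsilon$ and $\|\psi\|_s=(\sum_f\psi(f)^s)^{1/s}$. Both normalized states have $\|\cdot\|_s\ge\mathcal D^{-1/2}$. Raise Eq. (9) to the power $s$, use $(a_1+a_2)^s\le2^s(a_1^s+a_2^s)$, and sum over $f$.

For small $\gamma$, the additive terms contribute at most $\mathcal D^{-s/2}/2$, uniformly in $s\ge2\epsilon$, and can be absorbed on the left. Each $g$ occurs in at most $e^{\chi M}$ of the maxima. Hence

$$
\big|\ln\|\psi^{\rm NN}\|_s-\ln\|\psi\|_s\big|\le(1+1/s)\,[\ln2+(\gamma+\chi)M].
$$

By Eq. (4),

$$
|D_q^{\rm NN}-D_q|\le\frac{2q+1}{|q-1|}\,\frac{\ln2+(\gamma+\chi)M}{\ln\mathcal D}.
$$

The first factor is at most $2+3/\epsilon$, so (c) follows. The case $q=\infty$ is obtained as a limit.

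*Part (d).* Let $\varphi=\ln(\psi/\psi^{\rm NN})$. Where $\psi>2e^{-M/\gamma}$, Eq. (9) gives $\varphi\le\gamma M+\ln2$. The remaining configurations have total probability at most $4\mathcal De^{-2M/\gamma}$. On them, Eq. (25) and $\psi\le\tilde\psi$ give $\varphi\le CM$.

The negative part of $\varphi$ is at most $\psi^{\rm NN}/\psi$, so its mean is at most $\mathcal F\le1$. Thus $\sum_f\psi^2|\varphi|\le2\gamma M$ for large $M$. Since $\alpha^{\rm NN}-\alpha=2\varphi/\ln\mathcal D$, this proves (d).

*Part (e).* For small $\gamma$, an amplitude with singularity strength at most $1/\epsilon$ exceeds $2e^{-M/\gamma}$. Equation (9) then supplies an amplitude of the other state that is smaller by at most a factor $2e^{\gamma M}\le\mathcal D^{\epsilon/2}$. In the first inequality it belongs to the same configuration. In the second, each configuration is used at most $e^{\chi M}\le\mathcal D^\epsilon$ times. ∎

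## VI. Discussions and Conclusions

We have shown that the interpolation observed in Ref. [4] has a counterpart in the thermodynamic limit. Energy-based training on one finite lattice determines the ground-state energy density, the amplitudes on the exponential scale, and the positive-order GFD with $q\ne1$ on all sufficiently large lattices. The guarantee is uniform across the superfluid, the Mott insulator and the transition between them. The smoothing in Eq. (5) is the essential design choice. It makes the log-amplitude Lipschitz and nearly additive, while its effect on the GFD vanishes as $\eta\to0$.

There is also a physical consequence. The proof of Theorem 2 uses only that $U$ lies within $1/\ell$ of the training values employed. One tiled state therefore approximates the ground states at any two sufficiently close interactions. For each $0<q\le\infty$ with $q\ne1$, the functions $D_q(U)$ are thus asymptotically equicontinuous on $\mathcal I$ as $L\to\infty$. In no dimension can they develop a jump at the Mott transition.

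The scope of the results is limited in several ways.

- **Accuracy is per site.** We do not claim that the total fidelity stays near one as $L$ grows. Part (a) also allows a small fraction of the particles to be displaced.
- **The constants are large.** At fixed $\eta$ and $K$, Eq. (7) guarantees an error $\gamma$ per site with $\exp(C\gamma^{-(2d+3)})$ training values, and with $\ell$ of the same order. The logarithm enters only through Lemma 2. A power-law bound on the length of $\mathcal J$ would make both quantities polynomial in $1/\gamma$.
- **Training is assumed to succeed on the small lattice.** We make no claim about a particular optimizer, and we report no numerical experiments.
- **The order $q=1$ is special.** Part (d) recovers $D_1$ by averaging the network output over snapshots of the true state. From the network alone, we obtain only $D_{1+\epsilon}^{\rm NN}-\epsilon\le D_1\le D_{1-\epsilon}^{\rm NN}+\epsilon$.
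- **Negative $q$ and excited states are not covered.**

A power-law version of Lemma 2 is the natural next step. It would reduce the number of training values to a polynomial in the inverse error of Eq. (7), and so bring the guarantee closer to the small training sets that already work in practice.

## References

[1] G. Carleo and M. Troyer, Science **355**, 602 (2017).

[2] M. P. A. Fisher, P. B. Weichman, G. Grinstein, and D. S. Fisher, Phys. Rev. B **40**, 546 (1989).

[3] Z. Zhu, M. Mattheakis, W. Pan, and E. Kaxiras, Phys. Rev. Research **5**, 043084 (2023).

[4] Y. Gao, A. Rodríguez, and R. A. Römer, *Putting machine learning to the test in a quantum many-body system*, arXiv:2602.01981.

[5] D. S. Antonenko, L. Fu, and L. I. Glazman, *Parametric neural-network wavefunctions across a bosonic phase transition*, arXiv:2611.33150.

[6] R. Zen *et al.*, *Transfer learning for scalability of neural-network quantum states*, arXiv:1908.09883.

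[7] *Toward the thermodynamic limit with twist-conditioned neural network backflow*, arXiv:2612.27931.

[8] H.-Y. Huang, R. Kueng, G. Torlai, V. V. Albert, and J. Preskill, *Provably efficient machine learning for quantum many-body problems*, arXiv:2106.12627.

[9] L. Lewis *et al.*, *Improved machine learning algorithm for predicting ground state properties*, arXiv:2301.13169.

[10] E. Onorati, C. Rouzé, D. Stilck França, and J. D. Watson, *Efficient learning of ground & thermal states within phases of matter*, arXiv:2301.12946.

[11] M. Wanner, L. Lewis, C. Bhattacharyya, D. Dubhashi, and A. Gheorghiu, *Predicting ground state properties: constant sample complexity and deep learning algorithms*, arXiv:2405.18489.

[12] Y. Che, C. Gneiting, and F. Nori, *Exponentially improved efficient machine learning for quantum many-body states with provable guarantees*, arXiv:2304.04353.

[13] E. H. Lieb and A. D. Sokal, Commun. Math. Phys. **80**, 153 (1981).

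[14] J. Borcea, P. Brändén, and T. M. Liggett, J. Amer. Math. Soc. **22**, 521 (2009).

[15] C. Rayudu and J. Takahashi, *Spectral gap of Lee-Yang Hamiltonians*, arXiv:2607.10765.

[16] S. Bravyi, D. Gosset, Y. Liu, and B. Wong, *Efficient quantum algorithm for Heisenberg spin systems*, arXiv:2607.14401.

[17] D. Wei, *Generators of stability-preserving semigroups, spectral gaps, and classical ground-state computation*, arXiv:2609.26802.

[18] B. Tóth, Lett. Math. Phys. **28**, 75 (1993).

[19] M. Aizenman and B. Nachtergaele, Commun. Math. Phys. **164**, 17 (1994).

[20] D. Ueltschi, J. Math. Phys. **54**, 083301 (2013).

[21] J. Lindinger, A. Buchleitner, and A. Rodríguez, Phys. Rev. Lett. **122**, 106603 (2019).

[22] H.-Q. Zhou and J. P. Barjaktarevič, J. Phys. A **41**, 412001 (2008).
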